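\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{From entropy rate to rate-distortion function for a binary Hidden Markov Process: the transition at Gray's critical distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Up to a critical distortion $D_c$, the rate-distortion function of a binary Markov source, or of a noisy observation of it, equals the entropy rate minus the binary entropy of $D$. This goes back to Gray (1970), and the function has remained unknown above $D_c$. We determine how it departs from Gray's formula. For every symmetric binary Hidden Markov Process with memory, the excess rate is within constant factors of $\exp(-\Gamma/\sqrt{D-D_c})$, with $\Gamma$ given explicitly. For every strictly positive binary Markov chain with memory, symmetric or not, the logarithm of the excess is of order $-1/\sqrt{D-D_c}$. The transition at $D_c$ is therefore of infinite order.
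\end{abstract}

\section{Introduction}

Let $\{X_i\}$ be a stationary Markov chain on $\{+1,-1\}$ which leaves the state $\pm1$ with probability $p_\pm\in(0,1)$. Write $\mu$ for its mean and $\lambda=1-p_+-p_-$ for its second eigenvalue. We assume that it has memory, that is, $\lambda\neq0$. Sending it through a binary symmetric channel (BSC) with crossover probability $0\le\eps<1/2$ produces a \emph{Hidden Markov Process (HMP)} $\{Y_i\}$. The case $\eps=0$ is the Markov source itself. We call $Y$ \emph{symmetric} if $p_+=p_-=p$.

The limit of lossless compression of $Y$ is its entropy rate $\bar H$, which can be read off from finite systems. Zuk, Domany, Kanter and Aizenman \cite{ZDKA} showed that each Taylor coefficient in $\eps$ of $H(Y_n|Y_1^{n-1})$ settles at a finite $n$, and Han and Marcus \cite{HM} proved that $\bar H$ is analytic. The limit of lossy compression is the rate-distortion function
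\[
R(D)=\lim_{n\to\infty}R_n(D),\qquad R_n(D)=\frac1n\min I(Y_1^n;V_1^n),
\]
where the minimum is over binary $V_1^n$ which differ from $Y_1^n$ in at most $nD$ places on average \cite{BergerBook}. Logarithms are natural and $h$ is the binary entropy function. Shannon's lower bound states that the \emph{gap}
\[
\Delta(D)=R(D)-\bar H+h(D),\qquad 0<D<1/2,
\]
is nonnegative.

Gray \cite{Gray70} proved that for the symmetric Markov source the gap vanishes exactly up to a critical distortion $D_c$, which he computed. Critical distortions of other Markov sources were studied in \cite{Gray71,AB}. Above $D_c$ only bounds are available. They include the block bounds of Wyner and Ziv \cite{WZ}, the explicit bounds of Berger \cite{Berger77}, the computable bounds of Jalali and Weissman \cite{JW}, and a recent block hierarchy in which blocks of up to four symbols are solved exactly \cite{Kr}. As far as we know, none of these determines the order of magnitude of $\Delta(D)$ as $D\downarrow D_c$.

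Here we determine it, up to constant factors, for all symmetric $Y$. We also show that the same type of singularity occurs for all other $Y$. The proof works with the HMP of \cite{ZDKA} continued to \emph{negative} noise.

\section{Theorem Statements and Proofs}

For $\omega\ge1$ put
\[
u=|\lambda|(\omega^2-1),\qquad a_\pm=1-|\lambda|\pm(1-\lambda)\mu\omega,\qquad
a=\begin{cases}\sqrt{a_+a_-},&\lambda>0,\\ \min(a_+,a_-),&\lambda<0.\end{cases}
\]
At $\omega=1$ both $a_\pm$ are positive and $u=0$. As $\omega$ grows, $u$ increases and $a$ does not. Hence $a=2\sqrt u$ at a unique $\omega_c>1$. There $a_\pm>0$, which implies $|\mu|\omega_c<1$. Set
\[
\theta_c=(1-2\eps)/\omega_c,\qquad D_c=(1-\theta_c)/2 .
\]
For a symmetric source with $p<1/2$ this gives $\theta_c=(1-2\eps)\sqrt{1-2p}/(1-p)$, which is Gray's value when $\eps=0$. Negating every second letter exchanges $p$ and $1-p$ and preserves $R$ and $\bar H$, so the restriction $p<1/2$ loses nothing.

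\begin{theorem}\label{main}
Let $Y$ be symmetric, with $0<p<1/2$ and $0\le\eps<1/2$. Define
\[
B=\frac{1+\theta_c^{-2}}4,\qquad \Lambda_c=pB+(1-p)\sqrt{B^2-\tfrac14},\qquad
\Gamma=\frac{\pi p\sqrt{\theta_c}}{2(1-p)}\,\log\frac{4\Lambda_c}{p^2}.
\]
There are $c,C,\delta>0$, depending only on $p$ and $\eps$, such that for $D_c<D<D_c+\delta$,
\[
c\,\exp\Big(-\frac{\Gamma}{\sqrt{D-D_c}}\Big)\le\Delta(D)\le C\,\exp\Big(-\frac{\Gamma}{\sqrt{D-D_c}}\Big).
\]
\end{theorem}

\begin{theorem}\label{general}
Let $p_\pm\in(0,1)$, $\lambda\ne0$ and $0\le\eps<1/2$. Then $\Delta(D)=0$ if and only if $D\le D_c$. There are $c,C,\delta>0$ such that for $D_c<D<D_c+\delta$,
\[
\exp\big(-C/\sqrt{D-D_c}\big)\le\Delta(D)\le\exp\big(-c/\sqrt{D-D_c}\big).
\]
\end{theorem}

The identification of $D_c$ follows Gray's method, and the new content is the estimates above $D_c$. They rest on two ideas. First, the gap is essentially the relative entropy from $Y$ to the nearest output of a BSC with crossover $D$. Inverting that channel gives a signed measure, which is negative only on words containing a run of length of order $(D-D_c)^{-1/2}$. Second, the test function that detects such a run can also be used to repair it. This is why the two bounds of Theorem~\ref{main} match.

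Below, $c$ and $C$ are positive constants which may change from line to line. They never depend on $n$ or on the distance to $D_c$.

\subsection{Negative noise}

Fix $0<d<1/2$. Let $W$ be the $n$-fold BSC with crossover $d$, and let $P$ be the law of $Y_1^n$. Put
\[
\theta=1-2d,\qquad \omega=\frac{1-2\eps}{\theta},\qquad f_v(y)=\prod_i\frac{1+v_iy_i/\theta}{2}.
\]
Then $\sum_yW(y|v')f_v(y)=1\{v=v'\}$ and $\sum_vf_v=1$. So the unique signed measure with $\nu_0W=P$ is
\begin{equation}\label{nu0}
\nu_0(v)=\E f_v(Y)=\E\prod_i\frac{1+\omega v_iX_i}{2}.
\end{equation}
This is the HMP with crossover $(1-\omega)/2$, which is negative when $\omega>1$. Each factor of $f_v$ has modulus at most $f_*=(1+1/\theta)/2$, and $f_*\geq1$.

Let $G_n(d)=\min_\nu\KL(P\|\nu W)$, the minimum being over probability measures. Adjacent blocks of $Y$ share at most $\log2$ nats, so $G_{n+n'}\le G_n+G_{n'}+\log 2$ and $G(d)=\lim G_n(d)/n$ exists. Both $G_n$ and $G$ are nondecreasing in $d$, because the set of outputs $\nu W$ shrinks as $d$ grows.

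\begin{lemma}\label{dual}
We have $\Delta(D)\ge G(D)$. If $0<\eta<\min(D,\frac12-D)$ and $G(D+\eta)<\eta^2$, then $\Delta(D)\le G(D+\eta)$.
\end{lemma}
\begin{proof}
The parametric form of the rate-distortion function \cite{BergerBook} is
\[
R_n(D)=\sup_{s\ge0}\Big[-sD+\frac1n\min_\nu\Big(-\E\log\sum_v\nu(v)e^{-s\,d_H(Y,v)}\Big)\Big],
\]
where $d_H$ is the Hamming distance. The bracket is concave in $s$, since the inner minimum equals $\min\,[I(Y;V)+s\E d_H(Y,V)]$. Substituting $e^{-s}=d/(1-d)$ gives
\[
R_n(D)-\tfrac1nH(Y_1^n)+h(D)=\sup_d\big[\tfrac1nG_n(d)-\mathrm{kl}(D\|d)\big],
\]
with $\mathrm{kl}$ the binary relative entropy. The choice $d=D$ proves the first claim.

For the second, $\mathrm{kl}(D\|d)\ge2(D-d)^2$. So for large $n$ the last bracket is negative at $d=D\pm\eta$, while it is nonnegative at $d=D$. By concavity in $s$ the supremum is attained between $D-\eta$ and $D+\eta$. There the bracket is at most $G_n(D+\eta)/n$.
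\end{proof}

To evaluate (\ref{nu0}), let $x_i=\E[X_{i+1}\prod_{j\le i}(1+\omega v_jX_j)]$ and $K_i=2^i\nu_0(v_1^i)$. Then
\[
K_{i}=K_{i-1}+\omega v_ix_{i-1},\qquad x_i=(1-\lambda)\mu K_i+\lambda(x_{i-1}+\omega v_iK_{i-1}).
\]
Call a pair of neighbouring letters \emph{tight} if $\lambda v_iv_{i+1}<0$. Eliminating $x_i$ gives $K_0=1$, $K_1=1+\mu\omega v_1$ and
\begin{equation}\label{rec}
K_{i+1}=\begin{cases}a_{v_{i+1}}K_i-uK_{i-1}&\text{for a tight pair},\\
(a_{v_{i+1}}+2|\lambda|)K_i+uK_{i-1}&\text{otherwise}.\end{cases}
\end{equation}
We also note that
\begin{equation}\label{start}
K_1-a_{v_1}\ge|\lambda|(1-|\mu|\omega).
\end{equation}
A \emph{run} is a maximal subword all of whose pairs are tight. Runs are alternating if $\lambda>0$ and constant if $\lambda<0$.

For $d$ slightly above $D_c$, define $\phi>0$ and $S_j$ by
\[
\cos\phi=\frac{a}{2\sqrt u},\qquad S_j=\frac{\sin j\phi}{\sin\phi}.
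\]
The derivative of $a/\sqrt u$ in $d$ is negative, so $\phi$ is of exact order $\sqrt{d-D_c}$. We will often use $|S_{j\pm k}|\le|S_j|+|S_k|$ and $|S_j|\le j$.

\begin{lemma}\label{sign}
(i) If $d\le D_c$, then $\nu_0\ge0$.

Now let $d-D_c>0$ be small.

(ii) If no run of $v$ is longer than $\pi/(2\phi)$, then $K_i>0$ and $K_i/K_{i-1}\ge a_{v_i}/2$ for all $i$. This stays true if $K_1$ is replaced by any number $\ge a_{v_1}$.

(iii) Some word $w$ of length $m=\lceil\pi/\phi\rceil$ has $\nu_0(w)\le-e^{-Cm}$.
\end{lemma}
\begin{proof}
For $\omega\le1$, (\ref{nu0}) is nonnegative. For $\omega>1$ put $\zeta_i=K_i/(a_{v_i}K_{i-1})$, and argue by induction as long as these ratios are positive. By (\ref{rec}) and (\ref{start}), $\zeta_i\ge1$ at the first letter of every run. Across a tight pair,
\[
\zeta_{i+1}=1-\frac{u}{a_{v_i}a_{v_{i+1}}\zeta_i}\ge1-\frac{u}{a^2\zeta_i}.
\]
If $u/a^2\le1/4$, the bound $\zeta_i\ge1/2$ propagates, which proves (i). This is the threshold $1/4$ of the hard-core gas on a path at negative fugacity \cite{Shearer}.

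If $u/a^2=1/(4\cos^2\phi)$, the increasing map $\zeta\mapsto1-u/(a^2\zeta)$ has the orbit $\frac12(1+\tan\phi\cot j\phi)$, $j\ge1$, which starts at $1$. This orbit is at least $1/2$ for $j\le\pi/(2\phi)$, which proves (ii).

For (iii), let $w$ be a single run with $a_{w_i}a_{w_{i+1}}=a^2$. Solving (\ref{rec}) gives
\[
K_m=(2\cos\phi)^{-m}\Big(\prod_ia_{w_i}\Big)\big[(2\zeta_1-1)\cos\phi\;S_m+\cos m\phi\big].
\]
Since $\pi\le m\phi<\pi+\phi$, the bracket is at most $-\cos\phi$.
\end{proof}

\subsection{Detecting a negative word}

The next lemma is an elementary one-dimensional form of the cluster expansion \cite{KP}. Given real numbers $z_J$ indexed by the subintervals of $[1,n]$, let $Z$ be the sum of $\prod z_J$ over all families of disjoint intervals. The empty family contributes $1$.

\begin{lemma}\label{polymer}
Let $0<t\le1$ and $\bar z_J=e^{t|J|}|z_J|$. Suppose that $s_k:=\sum_{\max J=k}\bar z_J\le t/2$ for every $k$. Then $Z>0$ and
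\[
\log Z\ge\sum_Jz_J-3\sum_{J\cap J'\ne\emptyset}\bar z_J\bar z_{J'} .
\]
If all $z_J\le0$, then $Z\le1$.
\end{lemma}
\begin{proof}
Let $Z_k$ be the corresponding sum for $[1,k]$, so that $Z_0=1$ and $Z_k=Z_{k-1}+\sum_{j<k}z_{(j,k]}Z_j$. We show by induction that $Z_k>0$ and $|\log(Z_k/Z_{k-1})|\le2s_k$.

For $J=(j,k]$ the induction hypothesis gives $|\log(Z_j/Z_{k-1})|\le2\sum_{i\in J}s_i\le t|J|$. Therefore $y_k=Z_k/Z_{k-1}-1$ satisfies
\[
|y_k|\le s_k\le\tfrac12,\qquad
\Big|y_k-\sum_{\max J=k}z_J\Big|\le2\sum_{\max J=k}\bar z_J\sum_{i\in J}s_i .
\]
The first bound closes the induction. Now use $\log(1+y_k)\ge y_k-y_k^2$ and sum over $k$. If all $z_J\le0$, the recursion shows that $Z_k$ is nonincreasing.
\end{proof}

\begin{lemma}\label{test}
Let $w$ be a word of length $m$, and let $0<x\le1/(6mf_*^m)$. Then
\[
G(d)\ge-x\,\nu_0(w)-23\,x^2\sum_{|j|<m}\E\big|f_w(Y_1^m)f_w(Y_{j+1}^{j+m})\big| .
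\]
\end{lemma}
\begin{proof}
Let $g(y)$ be the sum $Z$ with $z_J=-xf_w(y_J)$ for $|J|=m$, and $z_J=0$ otherwise. Then $\sum_yW(y|v)g(y)$ is the sum $Z$ with weights $-x1\{v_J=w\}$. Lemma~\ref{polymer} applies to both sums with $t=1/m$. It shows that $g>0$ and that $\sum_yQ(y)g(y)\le1$ for every $Q=\nu W$. By Jensen's inequality,
\[
\KL(P\|Q)\ge\E\log g-\log\sum_yQ(y)g(y)\ge\E\log g .
\]
Bound $\log g$ by Lemma~\ref{polymer}, divide by $n$, and note that $3e^2<23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If $D\le D_c$, take $d=D$. By Lemma~\ref{sign}(i), $\nu_0(v)W(y|v)$ is a joint law. Its distortion is $D$ and its mutual information is $H(Y_1^n)-nh(D)$. So $\Delta(D)=0$.

Let $d-D_c>0$ be small. Apply Lemma~\ref{test} to the word of Lemma~\ref{sign}(iii), with $x=|\nu_0(w)|/(100mf_*^{2m})$. This gives $G(d)\ge x|\nu_0(w)|/2\ge e^{-C/\phi}$. Since $G$ is monotone and $\Delta\ge G$, the gap is positive on all of $(D_c,1/2)$.

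For the upper bound, $|\nu_0|W\ge P$ pointwise, so $G_n\le\log\sum_v|\nu_0(v)|$. Call a run \emph{long} if its length exceeds $\pi/(2\phi)-1$, and call a word \emph{good} if it has no long run. By Lemma~\ref{sign}(ii), both one-letter extensions of a good word have positive weight. By induction, the good words of any given length therefore have total weight at most $1$.

For a word $z$, let $F(z)$ be $2^{-|z|}$ times the matrix of the map $(K_0,K_1)\mapsto(K_{|z|-1},K_{|z|})$ defined by (\ref{rec}). If $v$ is cut into $k$ subwords $z$, then $|\nu_0(v)|\le C^k\prod\|F(z)\|$. We need two bounds on these norms.

If $z$ is good and $K_0=1$, both outputs are affine functions of $K_1$ which are positive on $[a_{z_1},\infty)$. By (\ref{start}), the true value of $K_1$ lies inside this half-line by a fixed margin. So the coefficients of each function are at most $C$ times its value at the true $K_1$. Since $K_{|z|-1}\le CK_{|z|}$ there, we get $\|F(z)\|\le C\nu_0(z)$.

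If $z$ is a run, then $K_j/\prod_{i\le j}a_{z_i}$ obeys a recursion with constant coefficients, whose characteristic roots lie in the unit disc. Also $a_\pm\le2(1-|\lambda|)$. Hence $\|F(z)\|\le C|z|(1-|\lambda|)^{|z|}$.

Cut $v$ into its long runs and the good stretches between them. There are two runs of each length, so summing over $v$ gives
\[
\sum_v|\nu_0(v)|\le C\Big(1+C\sum_{m>\pi/(2\phi)-1}m(1-|\lambda|)^m\Big)^n .
\]
Thus $G(d)\le e^{-c/\phi}$. Lemma~\ref{dual}, with $\eta=(D-D_c)^2$, transfers both bounds to $\Delta$.
\end{proof}

\subsection{The symmetric source: lower bound}

From now on $Y$ is symmetric and $d-D_c>0$ is small. We negate every second letter, and write $r=1-p$. The hidden chain then has transition matrix $M(x,x)=p$, $M(x,-x)=r$. Runs are constant, $a_\pm=2p$ and $\sqrt u\cos\phi=p$. Put $\rho=\sqrt u/2$, which tends to $p/2$ as $d\downarrow D_c$.

Let $\alpha$ be the $\nu_0$-weight of a word, and let $\beta/2$ be the weight of its extension by the letter opposite to its last one. The empty word has $(\alpha,\beta)=(1,1)$. By (\ref{rec}), appending a new run of length $m$ acts as the linear map
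\begin{equation}\label{T}
(\alpha,\beta)T_m=\rho^m\big(k_m,\;2rk_m+\sqrt u\,k_{m-1}\big),\qquad
k_j=\frac{\beta-p\alpha}{\sqrt u}S_j+\alpha\cos j\phi .
\end{equation}
In particular, the constant word $\sigma^j$, with $\sigma=\pm$, has weight
\begin{equation}\label{const}
\nu_0(\sigma^j)=\rho^j\big(rS_j/\sqrt u+\cos j\phi\big).
\end{equation}

Let $g_\pm=\E[f_+(Y_1)^2\,|\,X_1=\pm1]=(1+\theta^{-2}\pm2\omega)/4$. Let $\Lambda$ be the largest eigenvalue of $\mathrm{diag}(g)M$, that is, the positive root of
\begin{equation}\label{char}
\Lambda^2-p(g_++g_-)\Lambda-(1-2p)g_+g_-=0 .
\end{equation}
At $d=D_c$ we have $(1-2p)\omega^2=r^2$, and the root is $\Lambda_c$. The other root is negative, so $\Lambda>p(g_++g_-)\ge pf_*$. Hence
\begin{equation}\label{small}
\rho f_*/\Lambda\le0.6,\qquad\rho^2/\Lambda\le0.2 .
\end{equation}
Write $e_j=\E f_{+^j}^2$, and let $\#w$ be the number of sign changes in $w$. For an interval $I$, let $f_\sigma(Y_I)$ stand for $f_{\sigma^{|I|}}(Y_I)$.

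\begin{lemma}\label{moments}
There is a constant $\kappa<1$ such that the following hold.

(i) $c\Lambda^j\le e_j\le\Lambda^j/(2p)$.

(ii) $|\E f_{\sigma^j}f_w|\le(r/p)^{\#w}\Lambda^j/(2p)$ for every word $w$ of length $j$.

(iii) $\E|f_\sigma(Y_I)f_{\sigma'}(Y_{I'})|\le C\Lambda^{(|I|+|I'|)/2}\kappa^{|I\triangle I'|}$ for all intervals $I,I'$ and signs $\sigma,\sigma'$.
\end{lemma}
\begin{proof}
(i) Let $\tilde M=\mathrm{diag}(\sqrt g)\,M\,\mathrm{diag}(\sqrt g)$, a symmetric matrix of norm $\Lambda$. Then $e_j=\frac12\langle\sqrt g,\tilde M^{j-1}\sqrt g\rangle$. The upper bound follows from $\|\sqrt g\|^2=g_++g_-<\Lambda/p$. The lower bound holds because $\sqrt g$ dominates a multiple of the positive eigenvector of $\tilde M$.

(ii) Take $\sigma=+$. For a single letter, $f_+f_-=-b$, where $b=(\theta^{-2}-1)/4$. We have $g_++g_-\ge2b$, and $g_+g_-\ge b^2$ because $\omega\le1/\theta$. So the left side of (\ref{char}) is nonpositive at $b$, and $b\le\Lambda$. Now
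\[
|\E f_{+^j}f_w|=\E\prod_{w_i=+}g_{X_i}\prod_{w_i=-}b .
\]
At each sign change of $w$, bound the transition probability by $2r\cdot\frac12$. This costs $(2r)^{\#w}$ and makes the runs of $w$ independent and stationary. A run of $l$ minus signs contributes at most $\Lambda^l$. A run of $l$ plus signs contributes at most $\Lambda^l/(2p)$, and there are at most $\#w+1$ of these.

(iii) Let $\chi>0$ satisfy $g_x(M\chi)_x=\Lambda\chi_x$. It is not constant, since $g_+\ne g_-$. By Cauchy--Schwarz and strict concavity of the square root,
\[
\E\big[|f_+(Y_1)|\,\big|\,X_1=x\big]\,(M\sqrt\chi)_x<\sqrt{g_x(M\chi)_x}=\sqrt{\Lambda\chi_x}.
\]
Hence $\E|f_{\sigma^j}|\le C(\kappa\sqrt\Lambda)^j$ for some $\kappa<1$, uniformly for $d$ near $D_c$. Split $I\cup I'$ into $I\cap I'$ and at most two further intervals, and decouple these as in (ii). On $I\cap I'$ use Cauchy--Schwarz and (i).
\end{proof}

Take $m=\lceil\pi/\phi\rceil$ and $w=+^m$. By (\ref{const}), $\nu_0(w)\le-\rho^m\cos\phi$. By (\ref{small}), Lemma~\ref{test} applies with $x=c_0(\rho/\Lambda)^m$. By Lemma~\ref{moments}(iii), the sum appearing there is at most $C\Lambda^m$. For a small enough constant $c_0$ we obtain
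\begin{equation}\label{lower}
G(d)\ge(c_0\cos\phi-Cc_0^2)(\rho^2/\Lambda)^m\ge c\,(\rho^2/\Lambda)^{\pi/\phi}.
\end{equation}

\subsection{The symmetric source: repairing the negative words}

We now change $\nu_0$ into a positive measure. The constants are chosen in the following order: first $A\ge1$, then a large integer $L$, and finally $d$ is taken close to $D_c$. Put
\[
N=\lceil\pi/\phi\rceil-L,\qquad b_m=A(L+|S_m|)\quad(m\ge N).
\]
For a word $z=\sigma^Lz^\circ\sigma^L$ of length $m\ge N$, let
\[
\tau(z)=b_m\rho^m\,\E[f_{\sigma^{m-2L}}f_{z^\circ}]\big/e_{m-2L}.
\]
Let $\tau(z)=0$ for all other words. By Lemma~\ref{moments},
\begin{equation}\label{tau}
\tau(\sigma^m)=b_m\rho^m,\qquad|\tau(z)|\le C_0\,b_m\rho^m(r/p)^{\#z},
\end{equation}
where $C_0$ does not depend on $A$ or $L$.

A \emph{marking} $\mathcal S$ is a family of disjoint subintervals $I$ of $[1,n]$, called \emph{windows}. Each window has length at least $N$ and carries a sign $\sigma_I$. The maximal uncovered intervals are called \emph{free}. The marking \emph{prescribes} the letter $\sigma_I$ at the first $L$ and last $L$ sites of $I$, and the letter $-\sigma_I$ at the sites of $[1,n]$ adjacent to $I$. If $v$ obeys all prescriptions, put
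\[
\nu_{\mathcal S}(v)=\prod_{I\in\mathcal S}\tau(v_I)\prod_{F\text{ free}}\nu_0(v_F).
\]
Otherwise put $\nu_{\mathcal S}(v)=0$. Let $\nu=\sum_{\mathcal S}\nu_{\mathcal S}$. The empty marking contributes $\nu_0$, and in every nonzero term each window is a union of complete runs of $v$.

\begin{lemma}\label{positive}
For suitable $A$ and $L$, and all small $d-D_c>0$, we have $\nu(v)>0$ for all $n$ and $v$.
\end{lemma}
\begin{proof}
Let $v$ have runs of lengths $m_1,m_2,\dots$. Let $v^{ij}$ be the subword formed by runs $i+1,\dots,j$. Sorting markings by whether run $j$ ends a window shows that $\nu(v^{0j})=\alpha_j$, where $(\alpha_0,\beta_0)=(1,1)$ and
\begin{equation}\label{renewal}
(\alpha_j,\beta_j)=(\alpha_{j-1},\beta_{j-1})T_{m_j}+(1,1)\sum_{i<j}\alpha_i\,\tau(v^{ij}).
\end{equation}
Define
\[
q(m)=\max\Big\{\frac{1-0.8p}{p},\ \frac{|S_m|+\min(m,L)}{20}\Big\}.
\]
We prove by induction on $j$ that
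\begin{equation}\label{cone}
\alpha_j\ge\rho^{m_j}q(m_j)\,\alpha_{j-1}>0,\qquad1-p/2\le\beta_j/\alpha_j\le8 .
\end{equation}
Write $m=m_j$ and normalize $\alpha_{j-1}=1$. Let $(\alpha^*,\beta^*)$ be the right side of (\ref{renewal}) without the terms $i<j-1$. We first show that
\begin{equation}\label{star}
\alpha^*\ge\rho^m\max\Big\{\frac{1-0.6p}{p},\ \frac{|S_m|+\min(m,L)}{13}\Big\},\qquad1-p/10\le\beta^*/\alpha^*\le7 .
\end{equation}

\emph{Short run, $m<N$.} Here $(\alpha^*,\beta^*)$ is given by (\ref{T}), with $k_l=\gamma S_l+\cos l\phi$ and $\gamma\ge(1-3p/2)/\sqrt u\ge1/2$. For $1\le l<N$ we have $S_l\ge1$ and $S_l\ge\frac2\pi\min(l,L)$. If $\cos l\phi<0$, then $S_l\ge2L/\pi$. So for $L\ge7$,
\[
k_l\ge\gamma S_l/2\ge\big(S_l+\min(l,L)\big)/13\qquad(1\le l<N).
\]
Since $k_{l+1}+k_{l-1}=2k_l\cos\phi\le2k_l$, the sequence is concave on this range. Hence
\[
k_m\ge\min(k_1,k_{N-1})\ge\min\big((1-p/2)/\sqrt u,\ L/13\big)\ge(1-0.6p)/p
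\]
for large $L$ and small $\phi$. Finally, $0<k_{m-1}\le\gamma(S_m+1)+1\le4\gamma S_m\le8k_m$ and $\sqrt u<0.6$. Therefore $\beta^*/\alpha^*=2r+\sqrt u\,k_{m-1}/k_m$ lies in $[1,7]$.

\emph{Long run, $m\ge N$.} Both coordinates of (\ref{T}) have modulus at most $C_1\rho^m(|S_m|+1)$, where $C_1$ depends only on $p$. The term $i=j-1$ adds $(1,1)b_m\rho^m$. Choose $A=\max(1,20C_1/p)$. Then $\alpha^*$ and $\beta^*$ both lie within a factor $1\pm p/20$ of $b_m\rho^m$. This gives (\ref{star}) for large $L$.

\emph{The remaining terms.} Consider the term $i=j-k$ with $k\ge2$. Its window consists of $k$ runs, of lengths $l_1,\dots,l_k$ say. It vanishes unless $l_1,l_k\ge L$. By (\ref{tau}), (\ref{star}), the induction hypothesis and the subadditivity of $|S_l|$,
\[
\frac{|\alpha_i\tau(v^{ij})|}{\alpha^*}\le C_0A\,(r/p)^{k-1}\,\frac{L+|S_{l_1}|+\dots+|S_{l_k}|}{q(l_1)\cdots q(l_k)} .
\]
Each of the $k+1$ summands in the numerator is at most $20$ times one factor of the denominator. Among the other factors, one belongs to an end run and is at least $L/20$. The remaining $k-2$ are at least $(1-0.8p)/p$. So the sum of these ratios over $k$ is at most
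\[
\frac{400\,C_0A\,r}{pL}\sum_{k\ge2}(k+1)\Big(\frac{1-p}{1-0.8p}\Big)^{k-2}.
\]
The series converges, and $C_0A$ does not depend on $L$. For large $L$, the omitted terms thus add to $(\alpha^*,\beta^*)$ a multiple of $(1,1)$ which is an arbitrarily small fraction of $\alpha^*$. The slack between (\ref{star}) and (\ref{cone}) absorbs it.
\end{proof}

We now fix $A$ and $L$, and allow constants to depend on them. Put $\mathcal E=(\rho^2/\Lambda)^N$.

\begin{lemma}\label{cost}
Let $\bar\nu$ be $\nu$ normalized to a probability measure. Then $\KL(P\|\bar\nu W)\le Cn\mathcal E$.
\end{lemma}
\begin{proof}
\emph{Step 1: a density.} We construct a function $Z_{\mathcal S}$ of $(X_1^n,Y_1^n)$ such that
\begin{equation}\label{density}
\E[Z_{\mathcal S}f_v(Y)]=\nu_{\mathcal S}(v)\quad\text{for all }v .
\end{equation}
If two prescriptions of $\mathcal S$ conflict, take $Z_{\mathcal S}=0$. Otherwise call a site $i$ \emph{pinned} if it has a prescribed letter $w_i$. Let $I^\circ$ be the unpinned part of the window $I$. Let $Z_{\mathcal S}$ be the product of the following factors.
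\begin{enumerate}
\item For each pair $(i,i+1)$ containing a pinned site, the factor $1/(2M(X_i,X_{i+1}))$. These factors cut the chain into independent stationary pieces.
\item For each pinned site, the factor $1+w_iX_i/\omega$. In (\ref{density}) it produces $\E[(1+w_iX_i/\omega)(1+\omega v_iX_i)/2]=1\{v_i=w_i\}$.
\item For each window of length $m$, the factor $b_m\rho^mf_{\sigma_I}(Y_{I^\circ})/e_{m-2L}$. It produces $\tau(v_I)$.
\item For each free interval $F$ that contains unpinned sites, and each pinned end $i$ of $F$, the factor $\sum_xM(X_{i'},x)(1+\omega w_ix)/2$. Here $i'$ is the neighbour of $i$ in $F$. Since $M$ is symmetric, these factors produce $\nu_0(v_F)$. If all sites of $F$ are pinned, use the constant $\nu_0(w_F)$ instead.
\end{enumerate}
This proves (\ref{density}). The factors of types 1, 2 and 4 are bounded, and there are boundedly many of them per window.

Let $I^+$ be $I$ enlarged by two sites on each side, within $[1,n]$. Group the windows of $\mathcal S$ into \emph{chains}, the connected components under overlap of the sets $I^+$. The \emph{span} of a chain is the union of its sets $I^+$. Windows in different chains are separated by at least four sites. So $Z_{\mathcal S}$ is the product of $Z_{\mathcal C}$ over the chains $\mathcal C$ of $\mathcal S$. Therefore $Z=\sum_{\mathcal S}Z_{\mathcal S}$ has the form considered in Lemma~\ref{polymer}, where $z_J$ is the sum of $Z_{\mathcal C}$ over the chains with span $J$.

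\emph{Step 2: first moments.} Since $|S_{N+L}|\le1$, we have $b_m\le C(1+m-N)$. Likewise (\ref{const}) gives $|\nu_0(\sigma^{m-2L})|\le C(1+m-N)\rho^m$. After the cuts, the pieces $I^\circ$ are independent of each other and of the rest. Thus
\[
|\E Z_{\mathcal S}|\le\prod_{I\in\mathcal S}C(1+|I|-N)^2(\rho^2/\Lambda)^{|I|}.
\]
By (\ref{small}), the sum of this factor over the windows with a given left end is at most $C\mathcal E$. Consecutive windows of a chain are at bounded distance. It follows that
\begin{equation}\label{first}
\E Z\le(1+C\mathcal E)^n,\qquad\sum_J|\E z_J|\le Cn\mathcal E .
\end{equation}

\emph{Step 3: second moments.} Take $t=1/N$. A chain with span $J$ satisfies $e^{t|J|}|Z_{\mathcal C}|\le\prod_{I\in\mathcal C}\psi_I$, where
\[
\psi_I=C(1+m-N)e^{m/N}(\rho/\Lambda)^m|f_{\sigma_I}(Y_{I^\circ})|,\qquad m=|I|.
\]
By (\ref{small}), the sum of $\sup\psi_I$ over the windows with a given left or right end is at most $C(0.6)^N$. This has two consequences for large $N$. First, $s_k\le C(0.6)^N\le t/2$, so Lemma~\ref{polymer} applies at every realization of $(X,Y)$. Second, the sum of $\prod\psi$ over the chains containing a given signed window $I$ is at most $2\psi_I$.

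If two spans meet, then so do two of their enlarged windows. Hence
\[
\sum_{J\cap J'\ne\emptyset}\bar z_J\bar z_{J'}\le4\sum_{I^+\cap I'^+\ne\emptyset}\psi_I\psi_{I'} .
\]
For such windows, $|I^\circ\triangle I'^\circ|\ge|\min I-\min I'|-2L-3$. So Lemma~\ref{moments}(iii) gives
\[
\E\psi_I\psi_{I'}\le C\,\xi_{|I|}\,\xi_{|I'|}\,\kappa^{|\min I-\min I'|},\qquad
\xi_m=(1+m-N)e^{m/N}(\rho/\sqrt\Lambda)^m .
\]
By (\ref{small}), $\sum_{m\ge N}\xi_m\le C\sqrt{\mathcal E}$. Summing over lengths, signs and positions, we find
\begin{equation}\label{second}
\E\sum_{J\cap J'\ne\emptyset}\bar z_J\bar z_{J'}\le Cn\mathcal E .
\end{equation}

\emph{Step 4: the relative entropy.} Since $f$ inverts $W$, (\ref{density}) says that $(\nu W)(y)=P(y)\,\E[Z|Y=y]$. In particular $\nu$ has total mass $\E Z$. As $Z>0$, Jensen's inequality gives
\[
\KL(P\|\bar\nu W)=\log\E Z-\E\log\E[Z|Y]\le\log\E Z-\E\log Z .
\]
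By Lemma~\ref{polymer}, (\ref{first}) and (\ref{second}), this is at most $Cn\mathcal E$.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{main}]
By (\ref{lower}) and Lemmas~\ref{positive} and~\ref{cost}, $G(d)$ lies between two constant multiples of $(\rho^2/\Lambda)^{\pi/\phi}$. From $\sqrt u\cos\phi=p$ we get
\[
\tan^2\phi=\frac{r^2}{p^2}\Big(\frac{\theta_c^2}{\theta^2}-1\Big),\qquad\text{and so}\qquad
\frac\pi\phi=\frac{\pi p\sqrt{\theta_c}}{2r\sqrt{d-D_c}}+O\big(\sqrt{d-D_c}\big).
\]
Also $\log(\Lambda/\rho^2)=\log(4\Lambda_c/p^2)+O(d-D_c)$. Thus $G(d)$ lies between two constant multiples of $\exp(-\Gamma/\sqrt{d-D_c})$.

Apply Lemma~\ref{dual} with $\eta=(D-D_c)^2$. Its hypothesis holds for small $D-D_c$, and it gives $G(D)\le\Delta(D)\le G(D+\eta)$. The exponents at $D$ and at $D+\eta$ differ by $O(\sqrt{D-D_c})$.
\end{proof}

\section{Conclusion}

For a biased memoryless source, the gap to Shannon's bound opens linearly at the critical distortion. Theorem~\ref{general} shows that memory in a binary chain always replaces this by an essential singularity: the gap vanishes to all orders at $D_c$, yet it is positive beyond it. The mechanism resembles that of Lifshitz tails \cite{Lifshitz}, since the whole effect comes from exponentially rare runs.

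Theorem~\ref{main} also shows how accurate Gray's formula remains outside its range. For the Markov source with $p=1/4$, one has $D_c\approx0.0286$ and $\Gamma\approx1.44$. The contrast with the entropy rate is sharp. There each order of the expansion is captured by a finite system \cite{ZDKA}. Here, by Lemma~\ref{sign}(ii), blocks shorter than a multiple of $(D-D_c)^{-1/2}$ show no gap at all.

We have not determined $R(D)$ at a fixed distance above $D_c$, nor the bounded prefactor in Theorem~\ref{main}. For asymmetric chains we obtain the order of $\log\Delta$ but not its constant. These questions, and the case of larger alphabets, are left open here.

\begin{thebibliography}{99}
\bibitem{ZDKA} O. Zuk, E. Domany, I. Kanter and M. Aizenman, ``From finite-system entropy to entropy rate for a hidden Markov process,'' \emph{IEEE Signal Process. Lett.}, vol. 13, 2006.
\bibitem{HM} G. Han and B. Marcus, ``Analyticity of entropy rate of hidden Markov chains,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
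\bibitem{BergerBook} T. Berger, \emph{Rate Distortion Theory}. Prentice-Hall, 1971.
\bibitem{Gray70} R. M. Gray, ``Information rates of autoregressive processes,'' \emph{IEEE Trans. Inf. Theory}, vol. 16, 1970.
\bibitem{Gray71} R. M. Gray, ``Rate distortion functions for finite-state finite-alphabet Markov sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 17, 1971.
\bibitem{AB} F. Avram and T. Berger, ``On critical distortion for Markov sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, pp. 688--690, 1985.
\bibitem{WZ} A. D. Wyner and J. Ziv, ``Bounds on the rate-distortion function for stationary sources with memory,'' \emph{IEEE Trans. Inf. Theory}, vol. 17, 1971.
\bibitem{Berger77} T. Berger, ``Explicit bounds to $R(D)$ for a binary symmetric Markov source,'' \emph{IEEE Trans. Inf. Theory}, vol. 23, 1977.
\bibitem{JW} S. Jalali and T. Weissman, ``New bounds on the rate-distortion function of a binary Markov source,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.
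\bibitem{Kr} B. Krishnamachari, ``A block hierarchy for rate-distortion and dispersion of binary Markov sources,'' arXiv:2603.07435, 2026.
\bibitem{Shearer} J. B. Shearer, ``On a problem of Spencer,'' \emph{Combinatorica}, vol. 5, 1985.
\bibitem{KP} R. Koteck\'y and D. Preiss, ``Cluster expansion for abstract polymer models,'' \emph{Commun. Math. Phys.}, vol. 103, 1986.
\bibitem{Lifshitz} I. M. Lifshitz, ``The energy spectrum of disordered systems,'' \emph{Adv. Phys.}, vol. 13, 1964.
\end{thebibliography}

\end{document}
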